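# The Powers sum is a direct sum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Skeide proved that the product system of a Powers sum of spatial CPD-semigroups, or of spatial CP-semigroups on algebras $\mathcal B^a(E)$, is the spatial product of the systems of the summands. We give a short proof. Once the spatial product is represented on a Hilbert space, each CP-summand is implemented by a semigroup of operators, and the Powers sum is implemented by their direct sum.

## 1. Known results and what is new

Powers introduced his sum for semigroups on $\mathcal B(H)$ [P]. For $E_0$-semigroups, its product system was identified by Skeide [S03] on $\mathcal B(H)$, and by Bhat, Liebscher and Skeide [BLS1] on $\mathcal B^a(E)$. The general theorem is due to Skeide [S10, Theorems 3.4 and 5.6]. Bhat and Mukherjee [BM] treat CP-semigroups on $\mathcal B(H)$ by amalgamated products. The later structure theorems for block semigroups [BK, DST] require von Neumann algebras.

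The arguments of [BLS1] and [BM] compute the GNS space of the sum at each time and then pass to an inductive limit over partitions. The simplest proof I know of the general CP theorem is that of [S10]. It has four steps:

1. It describes generators for the three product systems involved (Lemma 5.5 there, whose proof is omitted).
2. It shows that the mixed generators vanish.
3. It compares the inner products of the remaining generators.
4. It defines the isomorphism on generators, leaving implicit its extension to products over different partitions.

**What is new here is the proof.** We construct the Powers sum from the spatial product, and these four steps disappear. The off-diagonal entry of the sum is the defining relation of the product. The isomorphism is given on all elementary tensors by
$$x^*\odot f\odot y\longmapsto x^*fy,$$
and it is multiplicative because composition of operators is associative. The argument covers arbitrary families and needs no continuity in time.

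We quote two results about product systems, both needed to state the theorem: the GNS construction [BBLS] and the existence of the spatial product [S06]. No result of [S10] is used.

The tools are classical. Lemma 2 is a form of Rieffel induction [R], close to the Morita transform of Muhly and Solel [MS], and we prove it in full. A fixed-time forerunner of our direct sum appears, for $E_0$-semigroups, in [BLS1, §4].

## 2. Definitions and statement

Throughout, $A$ and $B$ are unital $C^*$-algebras, left actions are unital, $\odot$ is the interior tensor product, and $[\,\cdot\,]$ denotes closed linear span.

### Product systems

A *product system* over $B$ is a family $(X_t)_{t\ge0}$ of $B$-correspondences with $X_0=B$. It has an associative product that extends the module actions and induces unitaries $X_r\odot X_t\to X_{r+t}$. Thus
$$\langle\xi\eta,\xi'\eta'\rangle=\langle\eta,\langle\xi,\xi'\rangle\eta'\rangle\qquad(\xi,\xi'\in X_r,\ \eta,\eta'\in X_t).\tag{1}$$
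A set *generates* $X$ if each $X_t$ is the closed span of the words of degree $t$ in that set and $B$.

A *unit* is a family $\xi_t\in X_t$ with $\xi_0=1$ and $\xi_r\xi_t=\xi_{r+t}$. A *spatial* system has a distinguished *reference unit* $\omega$, which commutes with $B$ and satisfies $\langle\omega_t,\omega_t\rangle=1$. Isomorphisms of spatial systems must preserve it.

By [S06, Theorem 5.1 and Remark 5.7], every family of spatial systems $X^i$ has a *spatial product* $\circledcirc_iX^i$. Up to isomorphism, it is the unique spatial system that contains the $X^i$ with a common reference unit $\omega$, is generated by them, and satisfies
$$\langle\xi,\eta\rangle=\langle\xi,\omega_t\rangle\langle\omega_t,\eta\rangle\qquad(\xi\in X^i_t,\ \eta\in X^j_t,\ i\ne j).\tag{2}$$

### Spatial pairs

A kernel $(D^{\sigma,\tau})_{\sigma,\tau\in S}$ of bounded maps on $A$ is *completely positive definite* (CPD) if all finite sums $\sum_{k,l}b_k^*D^{\sigma_k,\sigma_l}(a_k^*a_l)b_l$ are positive.

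A *spatial pair* $(T,c)$ over $A$ consists of semigroups $T^{\sigma,\tau}$ of bounded maps on $A$ and semigroups $c^\sigma$ in $A$ such that each kernel
$$D_t^{\sigma,\tau}(a)=T_t^{\sigma,\tau}(a)-c_t^{\sigma*}ac_t^\tau$$
is CPD. This is a spatial CPD-semigroup with a chosen unit, as in [S10], without the continuity requirement. If $S$ is a point, we call it a *CP pair*.

The *extended GNS system* of $(T,c)$ is the spatial system $(F,\Omega)$ over $A$ generated by $\Omega$ and units $\zeta^\sigma$ satisfying
$$\langle\zeta_t^\sigma,a\zeta_t^\tau\rangle=T_t^{\sigma,\tau}(a),\qquad\langle\Omega_t,\zeta_t^\sigma\rangle=c_t^\sigma.\tag{3}$$
This is the "spatial extension" of [BLS2, S10].

It exists and is unique by the GNS theorem [BBLS, Theorem 4.3.5]: every semigroup of CPD kernels has the form $\langle\zeta_t^\sigma,\,\cdot\,\zeta_t^\tau\rangle$ for units generating a product system, which is unique up to an isomorphism preserving these units. To apply it, adjoin an index $0$, put $c^0=1$, and extend $D$ by zero. The unit $\Omega=\zeta^0$ satisfies $\langle\Omega_t,a\Omega_t\rangle=a$, which forces $a\Omega_t=\Omega_ta$.

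### The reduced system

Let $E$ be a full Hilbert $B$-module and let $A=\mathcal B^a(E)$ be its algebra of adjointable operators. Write $xy^*$ for the operator $z\mapsto x\langle y,z\rangle$. The dual module $E^*$ has inner product $\langle x^*,y^*\rangle=xy^*$. Let $(u_\lambda)$ be an approximate unit of positive contractions for $\mathcal K(E)=[EE^*]$.

Let $(T,c)$ be a CP pair over $A$ that is *strict*, meaning that each $T_t$ is $*$-strongly continuous on bounded sets. Let $F$ be its extended GNS system. Its system of $B$-correspondences, which we call the *reduced system*, is $X_t=E^*\odot F_t\odot E$, with
$$\begin{aligned}\langle x^*\odot f\odot y,\ x'^*\odot g\odot y'\rangle&=\langle y,\langle f,xx'^*g\rangle y'\rangle,\\(x^*\odot f\odot y)(x'^*\odot g\odot y')&=x^*\odot f(yx'^*)g\odot y',\\x^*\odot\Omega_t\odot y&=\langle x,y\rangle\,\omega_t.\end{aligned}\tag{4}$$

For completeness, we check that this defines a spatial product system. If $f$ is a word in $A,\Omega,\zeta$, then by (1) the map $a\mapsto\langle f,af\rangle$ is a composition of maps $T_r$ and maps $a\mapsto d^*ad$. It is therefore strict. Applying it to $(1-u_\lambda)^2$ gives, first for words and then by density for all $f$,
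$$u_\lambda f\odot y\to f\odot y.\tag{5}$$
Hence the $A$-linear isometry
$$E\odot X_t\to F_t\odot E,\qquad z\odot(x^*\odot f\odot y)\mapsto(zx^*)f\odot y\tag{6}$$
is onto. Tensoring it with $E^*\odot F_r$ gives the product in (4), which is visibly associative. Fullness gives $X_0=B$. By the first two lines of (4), the maps $\langle x,y\rangle\mapsto x^*\odot\Omega_t\odot y$ form a multiplicative family of bimodule isometries $B\to X_t$. So the images $\omega_t$ of $1$ form a reference unit.

### The theorem

**Theorem (Skeide).** Let $i$ range over a nonempty set.

**(A)** Let $(T^i,c^i)$ be spatial pairs over $B$ on disjoint sets $S_i$, with extended GNS systems $X^i$. On $S=\bigsqcup_iS_i$, keep the given semigroups $c^\sigma$, let $T$ agree with $T^i$ on $S_i\times S_i$, and put
$$T_t^{\sigma,\tau}(b)=c_t^{\sigma*}bc_t^\tau\qquad(\sigma\in S_i,\ \tau\in S_j,\ i\neq j).$$
Then $(T,c)$ is a spatial pair, and its extended GNS system is isomorphic to $\circledcirc_iX^i$.

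**(B)** Let $(T^i,c^i)$ be strict CP pairs over $\mathcal B^a(E_i)$, where the $E_i$ are full Hilbert $B$-modules. Let $X^i$ be their reduced systems, and assume $\sup_i\|T_t^i\|<\infty$ for each $t$. Put $E=\bigoplus_iE_i$ and $c=\bigoplus_ic^i$, and define $T$ on $\mathcal B^a(E)$ by
$$T_t(a)_{ii}=T_t^i(a_{ii}),\qquad T_t(a)_{ij}=c_t^{i*}a_{ij}c_t^j\quad(i\ne j).$$
Then $(T,c)$ is a strict CP pair, and its reduced system is isomorphic to $\circledcirc_iX^i$.

The bound in (B) is automatic for finite families and is necessary for $T_t$ to exist. It also bounds $\|c_t^i\|^2$ and $\|D_t^i\|$. So the formula
$$T_t(a)=c_t^*ac_t+\bigoplus_iD_t^i(a_{ii})$$
shows that $T_t$ is well defined and strict.

## 3. Proof

Say that a product system $X$ over $B$ is *on a Hilbert space $H$* if $B\subset\mathcal B(H)$ unitally, each $X_t$ is a subspace of $\mathcal B(H)$, products are operator products, and $\langle\xi,\eta\rangle=\xi^*\eta$ for $\xi,\eta\in X_t$.

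Every product system can be put on a Hilbert space. Represent $B$ faithfully and unitally on $H_0$, and let $X$ act on $H=\bigoplus_{t\ge0}X_t\odot H_0$ by left multiplication. Then (1) says that $\xi^*\eta=\langle\xi,\eta\rangle$.

**Lemma 1.** *Let $A\subset\mathcal B(K)$ unitally. Let $\Omega$ be a semigroup of isometries commuting with $A$, and let $\zeta^\sigma$ be semigroups in $\mathcal B(K)$. Suppose that the operators*
$$T_t^{\sigma,\tau}(a):=\zeta_t^{\sigma*}a\zeta_t^\tau\quad(a\in A),\qquad c_t^\sigma:=\Omega_t^*\zeta_t^\sigma$$
*lie in $A$. Then $(T,c)$ is a spatial pair. Its extended GNS system consists of the closed spans $F_t$ of the words of degree $t$ in $A$, $\Omega$ and the $\zeta^\sigma$.*

*Proof.* Each $T^{\sigma,\tau}$ is clearly a semigroup, and $c_{r+t}^\sigma=\Omega_t^*c_r^\sigma\zeta_t^\sigma=c_r^\sigma c_t^\sigma$. With $\eta^\sigma=\zeta_t^\sigma-\Omega_tc_t^\sigma$ we have $D_t^{\sigma,\tau}(a)=\eta^{\sigma*}a\eta^\tau$, which is CPD.

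By the semigroup laws, a word can be cut at any time, so $F_{r+t}=[F_rF_t]$. Cutting two words $f,g$ of degree $t$ at the same times and evaluating $f^*g$ from the inside out gives $f^*g\in A$. So $F$ is a product system generated by units satisfying (3). ∎

### Proof of (A)

Put $X=\circledcirc_iX^i$ on a Hilbert space. The GNS units $\zeta^\sigma$ of the factors, together with $\omega$, generate every $X^i$ and hence $X$. They satisfy (3) within each factor. For $\sigma,\tau$ from different factors, (2) gives
$$\zeta_t^{\sigma*}b\zeta_t^\tau=\zeta_t^{\sigma*}\omega_t\,\omega_t^*b\zeta_t^\tau=c_t^{\sigma*}bc_t^\tau.$$
Apply Lemma 1. ∎

### Induction

Given $B\subset\mathcal B(H)$ and a Hilbert $B$-module $E$, put $K=E\odot H$. Regard $y\in E$ as the operator $h\mapsto y\odot h$ from $H$ to $K$, and let $A=\mathcal B^a(E)$ act faithfully on $K$ by $a\odot\mathrm{id}$. Then $x^*y=\langle x,y\rangle$, and $xy^*$ keeps its meaning.

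Since $[EH]=K$, we have $u_\lambda\to1$ strongly on $K$. For the same reason, an operator $f$ on $K$ is determined by its *coefficients* $x^*fy$.

**Lemma 2.** *Let a strict CP pair over $A=\mathcal B^a(E)$, with $E$ full, have extended GNS system $F$ and reduced system $X$. If $X$ is on $H$, then $F$ can be put on $K=E\odot H$, extending the action of $A$, so that for $f\in F_t$ and $x,y\in E$,*
$$x^*fy=x^*\odot f\odot y,\qquad fE\subset[EX_t],\qquad\Omega_ty=y\omega_t.$$

*Proof.* Let $\hat f$ be the composite
$$K\xrightarrow{\ k\,\mapsto\,f\odot k\ }F_t\odot E\odot H\overset{(6)}{\cong}E\odot X_t\odot H\xrightarrow{\ z\odot\xi\odot h\,\mapsto\,z\odot\xi h\ }K.$$
The last two maps are $A$-linear isometries, so $\hat f^*\hat g=\langle f,g\rangle$. By construction, $\hat fE\subset[EX_t]$ and $zx^*\hat fy=z(x^*\odot f\odot y)$ for every $z\in E$. Fullness lets us cancel $z$, which gives the coefficient formula. Comparing coefficients then yields $\hat a=a$ for $a\in A$, and $\hat\Omega_ty=y\omega_t$.

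It remains to prove multiplicativity. By (4),
$$x^*\hat f\,u\,\hat gy=x^*\odot fug\odot y$$
for rank-one $u$, hence for all $u\in\mathcal K(E)$. Take $u=u_\lambda$ and use (5). In the limit, $\hat f\hat g$ and $\widehat{fg}$ have the same coefficients. ∎

### Proof of (B)

**Step 1: form the direct sum.** Put $X=\circledcirc_iX^i$ on $H$. Lemma 2 puts the extended GNS system $(F^i,\Omega^i,\zeta^i)$ of each summand on $E_i\odot H$. On $K=E\odot H=\bigoplus_i(E_i\odot H)$, define the semigroups
$$\zeta_t=\bigoplus_i\zeta_t^i,\qquad\Omega_t=\bigoplus_i\Omega_t^i.$$
The operator $\zeta_t$ is bounded because $\|\zeta_t^i\|^2=\|T_t^i(1)\|$. The isometry $\Omega_t$ satisfies $\Omega_ty=y\omega_t$ for all $y\in E$, so it commutes with $A=\mathcal B^a(E)$. Also $\Omega_t^*\zeta_t=c_t$.

**Step 2: it implements the Powers sum.** We claim that $\zeta_t^*a\zeta_t=T_t(a)$. On diagonal blocks this is (3).

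Let $i\ne j$, $x,y\in E_i$ and $x',y'\in E_j$. Then $x^*\zeta_ty\in X_t^i$, and
$$\omega_t^*(x^*\zeta_ty)=x^*\Omega_t^*\zeta_ty=x^*c_ty.$$
The same holds for $x'^*\zeta_ty'\in X_t^j$. For these two elements, relation (2) reads
$$y^*\zeta_t^*\,(xx'^*)\,\zeta_ty'=y^*c_t^*\,(xx'^*)\,c_ty'.$$
So $\zeta_t^*a\zeta_t=c_t^*ac_t$ for $a\in[E_iE_j^*]$. Every $a\in\mathcal B^a(E_j,E_i)$ is a strong limit of such operators: multiply it by an approximate unit of $\mathcal K(E_i)$. This proves the claim.

By Lemma 1, $(T,c)$ is a CP pair whose extended GNS system $F$ is generated on $K$ by $A$, $\Omega$ and $\zeta$.

**Step 3: erase the tensor signs.** By (4), the map $x^*\odot f\odot y\mapsto x^*fy$ preserves inner products and products, and sends the reference unit to $\omega$. It therefore identifies the reduced system of $(T,c)$ with
$$Y_t=[E^*F_tE]\subset\mathcal B(H).$$
We show that $Y=X$.

Let $p_i\in A$ be the projection onto $E_i$. The system $F$ contains $p_iAp_i$, $p_i\Omega_t=\Omega_t^i$ and $p_i\zeta_t=\zeta_t^i$, so it contains $F^i$. Hence $Y_t\supset[E_i^*F_t^iE_i]=X_t^i$. The $X^i$ generate $X$, so $Y\supset X$.

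Conversely, the property $fE\subset[EX_t]$, for $f$ of degree $t$, holds for the elements of $A$, for $\Omega_t$ and, by Lemma 2, for $\zeta_t$. It passes to products and closed spans, so it holds on $F_t$. Hence $Y_t\subset[E^*EX_t]=X_t$. ∎

## 4. Complements

### Continuity

In (A), continuity is an entrywise condition, so it passes between the summands and the sum. In (B), a finite direct sum of strongly continuous semigroups $c^i$ is strongly continuous. So is an infinite one, exactly when $\sup_{i,\,t\le1}\|c_t^i\|<\infty$. Thus the theorem includes the version with continuous units in [S10].

### Von Neumann algebras

The theorem also holds for von Neumann algebras and modules, with "normal" in place of "strict". Closed spans, direct sums, tensor products and fullness are then understood in the $\sigma$-weakly closed sense.

In the proof, choose the representation on $H_0$ to be normal. The representations on $H$ and $K$ are then normal too. Keep $(u_\lambda)$ as an approximate unit of the $C^*$-algebra $\mathcal K(E)$. Since $(1-u_\lambda)^2\to0$ $\sigma$-weakly, normality gives (5) $\sigma$-strongly, which suffices for (6) and Lemma 2. Identities and inclusions pass to closures by separate $\sigma$-weak continuity of multiplication, and maps preserving inner products extend to the closures. Nothing else changes.

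### When the extension can be omitted

Suppose $T_t(1)\le1$ and $c_tc_t^*=1$. Then
$$(\Omega_t-\zeta_tc_t^*)^*(\Omega_t-\zeta_tc_t^*)=c_tT_t(1)c_t^*-1\le0.$$
So $\Omega_t=\zeta_tc_t^*$, and the extended GNS system is the ordinary one, generated by $\zeta$ alone. Both hypotheses pass to Powers sums, so (B) contains the $E_0$-semigroup cases of [S03, BLS1].

In general the extension is needed even for von Neumann algebras. Take $B=E_1=E_2=\mathbb C$, $T_t^i=\mathrm{id}$ and $c_t^i=e^{-t}$. The ordinary systems of the summands are one-dimensional, and so is their product. For the sum, however, $e_1^*\zeta_te_1$ and $e_2^*\zeta_te_2$ are unit vectors with inner product $e^{-2t}$, so they are independent for $t>0$. This is the increase of index found in [BM].

### Schur semigroups

The same direct sum gives the comparison of (A) with (B) made in [S10, §6].

**Corollary.** *Let $\mathfrak T$ be a CPD-semigroup over $B$ on $S$ with $\sup_{\sigma,\tau}\|\mathfrak T_t^{\sigma,\tau}\|<\infty$ for each $t$. Let $E=\bigoplus_SB$, with standard basis $(e_\sigma)$.*

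1. *The formula $T_t(a)_{\sigma\tau}=\mathfrak T_t^{\sigma,\tau}(a_{\sigma\tau})$ defines a strict CP-semigroup on $\mathcal B^a(E)$.*
2. *$(T,C)$ is a CP pair if and only if $C=\operatorname{diag}(c^\sigma)$ for a spatial pair $(\mathfrak T,c)$.*
3. *In that case, the reduced system of $(T,C)$ is the extended GNS system of $(\mathfrak T,c)$.*

*Proof.* Let $\xi^\sigma$ be units with kernel $\mathfrak T$ in a product system $X$. The map $V_t\colon E\to E\odot X_t$ given by $e_\sigma b\mapsto e_\sigma\odot\xi_t^\sigma b$ is a bounded direct sum of adjointable maps, and $T_t(a)=V_t^*(a\odot\mathrm{id})V_t$. This proves 1.

Suppose $(T,C)$ is a CP pair, and put $p=e_\sigma e_\sigma^*$. Then
$$0\le(1-p)C_t^*pC_t(1-p)\le(1-p)T_t(p)(1-p)=0,$$
so $C_t$ is diagonal. Since $D_t=T_t-C_t^*\cdot C_t$ is completely positive, the kernel $b\mapsto\langle e_\sigma,D_t(e_\sigma be_\tau^*)e_\tau\rangle$ is CPD. Hence the diagonal entries of $C$ form a spatial pair with $\mathfrak T$.

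Conversely, given a spatial pair $(\mathfrak T,c)$, take $X$ to be its extended GNS system and put it on $H$. On $E\odot H=\bigoplus_SH$, apply Lemma 1 to $\zeta=\bigoplus_\sigma\xi^\sigma$ and $\Omega=\bigoplus_\sigma\omega$. This gives the pair $(T,\operatorname{diag}(c^\sigma))$. Step 3 identifies its reduced system with $X$, since $\zeta_te_\sigma=e_\sigma\xi_t^\sigma$ yields both inclusions. ∎

Comparing matrix entries shows that this correspondence carries the sum in (A) to the sum in (B), whenever the latter is defined.

## References

- **[BBLS]** S. D. Barreto, B. V. R. Bhat, V. Liebscher, M. Skeide, *Type I product systems of Hilbert modules*, J. Funct. Anal. 212 (2004), 121–181.
- **[BK]** B. V. R. Bhat, Vijaya Kumar U., *Structure of block quantum dynamical semigroups and their product systems*, Infin. Dimens. Anal. Quantum Probab. Relat. Top. 23 (2020), 2050001.
- **[BLS1]** B. V. R. Bhat, V. Liebscher, M. Skeide, *A problem of Powers and the product of spatial product systems*, arXiv:0801.0042.
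- **[BLS2]** B. V. R. Bhat, V. Liebscher, M. Skeide, *Subsystems of Fock need not be Fock: spatial CP-semigroups*, Proc. Amer. Math. Soc. 138 (2010), 2443–2456.
- **[BM]** B. V. R. Bhat, M. Mukherjee, *Inclusion systems and amalgamated products of product systems*, Infin. Dimens. Anal. Quantum Probab. Relat. Top. 13 (2010); arXiv:0907.0095.
- **[DST]** S. Dey, D. Saini, H. Trivedi, *Block quantum dynamical semigroups of completely positive definite kernels*, arXiv:2401.16846.
- **[MS]** P. S. Muhly, B. Solel, *Morita transforms of tensor algebras*, arXiv:1007.3486.
- **[P]** R. T. Powers, *Addition of spatial $E_0$-semigroups*, Contemp. Math. 365 (2004), 281–298.
- **[R]** M. A. Rieffel, *Induced representations of $C^*$-algebras*, Adv. Math. 13 (1974), 176–257.
- **[S03]** M. Skeide, *Commutants of von Neumann modules, representations of $\mathcal B^a(E)$ and other topics related to product systems of Hilbert modules*, Contemp. Math. 335 (2003), 253–262.
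- **[S06]** M. Skeide, *The index of (white) noises and their product systems*, Infin. Dimens. Anal. Quantum Probab. Relat. Top. 9 (2006), 617–655.
- **[S10]** M. Skeide, *The Powers sum of spatial CPD-semigroups and CP-semigroups*, Banach Center Publ. 89 (2010); arXiv:0812.0077. Numbering follows the arXiv version.
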